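# Near-Linear-Time Algorithm for Simultaneous Conjugacy and Map Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simultaneous Conjugacy problem asks whether two $d$-tuples of permutations of $n$ points differ only by a renaming of the points. Its transitive case includes isomorphism of maps on arbitrary surfaces. The known worst-case bounds are essentially quadratic in $n$, and it has been conjectured that map isomorphism has no $O(n^{2-\varepsilon})$-time algorithm. We refute this conjecture. We reduce the problem to comparing strings read from *synchronized* points. We solve the transitive case deterministically in $O(dn\log n+n\log^2 n)$ time. For arbitrary tuples we obtain a Las Vegas algorithm with expected time $O(dn\log^2 n+n\log^4 n)$ and, using difference covers adapted to permutation groups, a deterministic algorithm with time $O(dn^{4/3}\log n)$.

## 1 Introduction

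Testing whether two tuples of permutations are conjugate is a basic task in computational group theory. If the tuples generate transitive groups, a conjugating permutation is determined by the image of one point. Trying all images takes $O(dn^2)$ time for $d$ permutations of $n$ points. This bound goes back to Fontet [11] and Hoffmann [12].

Many combinatorial objects are encoded by such tuples. The main example is a *map*, a connected graph embedded in a closed surface so that every face is a disc. Others are hypermaps, square-tiled surfaces, and finite covers of graphs. In each case, isomorphism of the objects is conjugacy of the tuples.

Fast algorithms are known under restrictions. For the sphere, Hopcroft and Tarjan [13] achieved $O(n\log n)$ time and Hopcroft and Wong [14] achieved $O(n)$ time, in their work on planar graph isomorphism. Kawarabayashi et al. [16] gave a linear-time algorithm for maps on any fixed surface. There are also nearly linear algorithms for permutation groups with a small base [3, 19]. Their cost depends polynomially on the logarithm of the group order, which in our setting can be $\Theta(n\log n)$.

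For the unrestricted transitive case, Sridhar [20] proposed an $O(dn\log(dn))$-time algorithm. Brodnik et al. [5] showed that it is incorrect and gave an algorithm with running time $O(n^2\log d/\log n+dn\log n)$. They later obtained $o(n^2)$ time for arbitrary tuples and fixed $d$ [6]. We know of no better published bounds. Kawarabayashi et al. [16] conjectured that, for every $\varepsilon>0$, isomorphism of maps of unrestricted genus cannot be tested in $O(n^{2-\varepsilon})$ time.

### 1.1 Our Contribution

We write $vx$ for the image of a point $v$ under a permutation $x$, and we multiply permutations from left to right.

> **Simultaneous Conjugacy**
>
> **Input:** Tuples $X=(x_1,\dots,x_d)$ and $Y=(y_1,\dots,y_d)$ of permutations of $n$ points.
>
> **Output:** A bijection $\varphi$ with $\varphi(vx_i)=\varphi(v)y_i$ for all $v$ and $i$, or "NONE" if there is no such bijection.

We give a deterministic $O(dn\log n+n\log^2 n)$-time algorithm for transitive tuples. Hence isomorphism of maps with $n$ edges can be tested in $O(n\log^2 n)$ time regardless of the genus, and the conjecture of [16] is false.

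For arbitrary tuples we give a Las Vegas algorithm with expected time $O(dn\log^2 n+n\log^4 n)$. The input has size $\Theta(dn)$, so both bounds are optimal up to logarithmic factors. For arbitrary tuples without randomization we do not reach near-linear time, and our bound is $O(dn^{4/3}\log n)$.

**Toolbox.** The solution combines the following ideas.

- Our deterministic algorithm for arbitrary tuples adapts the use of difference covers [7, 17] by Charalampopoulos et al. [8] for the longest common factor with mismatches. They select few *anchors* in two strings so that the unknown alignment must match an anchor with an anchor. The strings read from all anchors are then processed together. We construct such anchors for an unknown conjugating permutation, which already gives a strongly subquadratic algorithm. Related collision arguments for isomorphism testing were used by Rosenbaum [18] and, with random samples, by Anders and Schweitzer [1].
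- To reach near-linear time, we use a *cube*, which can act as a difference cover with a short description. Cubes and their doubling argument are due to Babai and Szemerédi [4], and Babai et al. [3] used them to build shallow Schreier trees. We stop the doubling after about $\log n$ steps, however large the group is, and obtain a non-identity element with a fixed point.
- The fixed points of that element are our new anchors. Discarding candidate points with the help of a word is the strategy of Brodnik et al. [5]. We also contract the instance onto the surviving points, using Schreier generators (see [19]), so that the cube argument can be applied again.
- To treat many orbits at once, we use the random cubes of Cooperman [9] and Dixon [10]. A sampling procedure then selects the same word in all isomorphic orbits without comparing them.

## 2 Preliminaries

We work in the word RAM model. In complexity bounds, $\log x$ stands for $\max(1,\log_2 x)$. We use the standard fact that strings of total length $\ell$ over $\{1,\dots,m\}$ can be sorted in $O(\ell+m)$ time.

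A *system* is a tuple $X=(x_1,\dots,x_d)$ of permutations, called *generators*, of a non-empty finite set $V$ of *points*. Its *size* is $\|X\|=d|V|$, and $\Gamma_X$ is the group that it generates. A bijection $\varphi$ as in the problem statement is an *isomorphism* $X\to Y$, or an *automorphism* if $Y=X$.

The restrictions of $X$ to the orbits of $\Gamma_X$ are the *components* of $X$. A system with one component is *connected*; then the digraph with arcs $v\to vx_i$ is strongly connected. A connected system is *regular* if its automorphism group is transitive.

A *word* $w$ is a formal product of generators and their inverses. It has a value $w_X\in\Gamma_X$ in every system $X$ with the right number of generators. Every isomorphism $\varphi:X\to Y$ satisfies $\varphi(vw_X)=\varphi(v)w_Y$. Writing $\mathrm{Fix}(g)$ for the set of fixed points of $g$, we thus have

$$\varphi(\mathrm{Fix}(w_X))=\mathrm{Fix}(w_Y).\tag{1}$$

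Long words are represented by *straight-line programs*. Each line of such a program is a generator, the inverse of an earlier line, or the product of two earlier lines. A program with $s$ lines can be evaluated in $O(s|V|)$ time.

### 2.1 Codes

Let $X$ be connected and let $u$ be a point. Run breadth-first search from $u$, trying the generators in order, and number the points as they are discovered. The string $\mathrm{code}(X,u)$ lists the tables of $x_1,\dots,x_d$ in this numbering. It has length $\|X\|$ and takes $O(\|X\|)$ time to compute.

**Fact 1 (folklore).** *Let $X$ and $Y$ be connected systems with $d$ generators each. An isomorphism $X\to Y$ that maps $u$ to $v$ exists if and only if $\mathrm{code}(X,u)=\mathrm{code}(Y,v)$. It is then unique, and it matches points with equal numbers.*

By uniqueness, if $H$ is a group of automorphisms of a connected system, then every orbit of $H$ has exactly $|H|$ points.

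### 2.2 Difference covers

A difference cover modulo $m$ is a subset of $\mathbb Z_m$ that intersects each of its cyclic shifts. The shifts are the automorphisms of the system formed by one $m$-cycle. The following lemma extends the notion to all connected systems.

**Lemma 2.** *Given a connected system $X$ with $m$ points, in $O(\|X\|\sqrt{m\log m})$ time we can compute a set $\mathbf S(X)$ of $O(\sqrt{m\log m})$ points so that every isomorphism $X\to Y$ maps some point of $\mathbf S(X)$ to a point of $\mathbf S(Y)$.*

*Proof.* Let $t=\min(m,\lceil\sqrt{m\log m}\rceil)$. Let $N(u)$ consist of the first $t$ points discovered by the search from $u$. All these sets can be computed in $O(dmt)$ time.

We greedily build a set $S$ that intersects every $N(u)$. At each step, some point belongs to at least a $t/m$ fraction of the sets not yet intersected. Hence $|S|=O((m/t)\log m)$. With points kept in buckets according to their counts, this takes $O(mt)$ time.

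Put $\mathbf S(X)=S\cup N(u_0)$ for an arbitrary point $u_0$. An isomorphism $\varphi:X\to Y$ maps $N(u_0)$ onto the set $N(\varphi(u_0))$ of $Y$, and that set intersects $\mathbf S(Y)$. ∎

**Corollary 3.** *A family of $k$ connected systems, each with $d$ generators and $m$ points, can be partitioned into isomorphism classes in $O(kdm\sqrt{m\log m})$ time.*

*Proof.* Compute $\mathrm{code}(X,u)$ for every system $X$ of the family and every $u\in\mathbf S(X)$, and sort these strings. By Fact 1 and Lemma 2, two systems are isomorphic exactly when they contribute a common string. ∎

### 2.3 Cubes

The *cube* of a sequence $h_1,\dots,h_k\in\Gamma_X$ is the set

$$C=\{h_1^{b_1}\cdots h_k^{b_k} : b_1,\dots,b_k\in\{0,1\}\}.$$

It is *proper* if $|C|=2^k$. Its set of differences $C^{-1}C$ consists of the products of all subsequences of

$$h_k^{-1},\dots,h_1^{-1},h_1,\dots,h_k.\tag{2}$$

We say that $C$ is a *difference cover at $u$* if $uC^{-1}C=V$; see Example A.1.

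**Fact 4 (see [3]).** *Given $k\ge1$ permutations $h_1,\dots,h_k$, the set $uC^{-1}C$ can be computed in $O(k|V|)$ time. Within the same time we obtain, for each point $p$ of this set, a subsequence of (2) whose product $t_p$ satisfies $ut_p=p$, with $t_u=1$.*

*Proof.* Start with $D=\{u\}$. For each successive element $h$ of (2), replace $D$ by $D\cup Dh$. When a new point $ph$ appears, put $t_{ph}=t_ph$, stored as a subsequence. ∎

## 3 Reduction of the connected case to finding splitters

A *splitter* of a connected system $X$ is an element $g\in\Gamma_X$ with $\emptyset\ne\mathrm{Fix}(g)\ne V$. By (1), if we use the same word in two systems, every isomorphism maps the fixed points in one onto the fixed points in the other. We first show that the remaining points can be removed. Example A.2 illustrates the construction.

**Lemma 5.** *Let $X$ be a connected system with $m$ points, and let $A$ be a non-empty proper subset of its points. We can compute a connected system $X/A$ of size $\|X\|$, on a set of $m'\le m/2$ points of $A$, such that:*

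*(a) every isomorphism $\varphi:X\to Y$ restricts to an isomorphism $X/A\to Y/\varphi(A)$;*

*(b) every automorphism of $X/A$ extends to an automorphism of $X$.*

*The running time is $O(\|X\|\log(m/m'))$.*

*Proof.* The computation consists of passes. A pass tries to partition $V$ into *blocks* $A_j=Aw_j$, starting with $A_1=A$ and $w_1=1$. The elements $w_j$ are not stored. Instead, we store $aw_j$ for each $a\in A$, and we label this point with the pair $(a,j)$.

We process the blocks in order of creation and, for each block $A_j$, the generators $x_i$ in order. To each $a\in A$ we assign the number of the block containing $aw_jx_i$, or $0$ if this point is in no block yet. There are three cases.

1. *The numbers are not all equal.* Let $P$ be the set of points of $A$ with the smallest number. We replace $A$ by $P$ if $|P|\le|A|/2$, and by $A\setminus P$ otherwise. Then we start a new pass.
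2. *All numbers are $0$.* We create a new block $A_{j'}$ with $w_{j'}=w_jx_i$.
3. *All numbers equal some $j'\ge1$.* Then $A_jx_i=A_{j'}$, since both sets have $|A|$ points.

In cases 2 and 3, we record the permutation $\sigma_{j,i}$ of $A$ defined by

$$aw_jx_i=(a\sigma_{j,i})w_{j'}.\tag{3}$$

Consider the pass that ends without meeting case 1, and let $m'=|A|$ in that pass. Its blocks are disjoint and their union is closed under the generators, so they partition $V$. As $A\ne V$, there are $m/m'\ge2$ blocks. The output consists of the permutations $\sigma_{j,i}$ in the order of recording. Its size is $(m/m')\cdot d\cdot m'=\|X\|$. By (3), the surjection $aw_j\mapsto a$ takes arcs of $X$ to arcs of the output, so the output is connected.

A pass takes $O(\|X\|)$ time. Each interrupted pass at least halves $A$, so there are at most $1+\log_2(m/m')$ passes.

All decisions depend only on block numbers and cardinalities. Hence $\varphi$ carries the computation for $(X,A)$, step by step, to the computation for $(Y,\varphi(A))$. This proves (a).

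For (b), let $\alpha$ be an automorphism of the output and define $\hat\alpha(aw_j)=\alpha(a)w_j$. This is a bijection of $V$ that extends $\alpha$. By (3),

$$\hat\alpha(aw_jx_i)=\alpha(a\sigma_{j,i})w_{j'}=(\alpha(a)\sigma_{j,i})w_{j'}=\alpha(a)w_jx_i=\hat\alpha(aw_j)x_i.\qquad∎$$

Algorithm 1 applies Lemma 5 until the system is regular. The choice of splitters is left to the next two sections.

> **Algorithm 1:** selecting an anchor in a connected system $X$.
>
> 1. Set $X':=X$. Let $\mathcal O$ be the partition of its points into singletons.
> 2. While $\mathcal O$ has more than one class, take points $u,v$ from different classes and do the following.
>    - If $\mathrm{code}(X',u)=\mathrm{code}(X',v)$, compute the automorphism $\alpha$ of $X'$ with $\alpha(u)=v$. Merge the classes of $p$ and $\alpha(p)$ for every point $p$.
>    - Otherwise, obtain a splitter $g$ of $X'$. Set $X':=X'/\mathrm{Fix}(g)$ and restrict $\mathcal O$ to the remaining points.
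> 3. Return any point of $X'$.

Let $X=X_0,X_1,\dots,X_r$ be the successive values of $X'$. We call the transition from $X_j$ to $X_{j+1}$ *round $j$*.

**Lemma 6.** *Let $X$ be a connected system with $d$ generators and $n$ points.*

*(a) Each $X_j$ has size $dn$ and at most $n/2^j$ points, and $X_r$ is the only regular system in the sequence.*

*(b) Apart from obtaining the splitters, Algorithm 1 takes $O(dn\log n)$ time. Within this time it also yields generators of the automorphism group of $X$.*

*(c) Suppose that the algorithm is run on isomorphic systems $X$ and $Y$, and that in each round the two splitters are values of the same word. Then the returned points $u^*$ and $v^*$ satisfy $\mathrm{code}(X,u^*)=\mathrm{code}(Y,v^*)$.*

*Proof.* By (1) and Lemma 5(a), every automorphism of $X_j$ restricts to an automorphism of $X_{j+1}$. Thus $\mathcal O$ is always the orbit partition of the group $H$ generated by the restrictions of the automorphisms found so far. Moreover, a round keeps or removes each class as a whole.

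All classes have $|H|$ points. A new automorphism lies outside $H$, so it at least doubles $|H|$. A round at least halves the number of points. In both cases the number of classes at least halves, so the loop has at most $\log_2 n$ iterations.

If $X'$ is regular, all code comparisons succeed and no further round takes place. If it is not, $\mathcal O$ cannot become a single class without another round. Together with Lemma 5, this proves (a).

Comparing codes and merging classes takes $O(dn)$ time per iteration. The costs of Lemma 5 telescope to $O(dn\log n)$. By Lemma 5(b), each automorphism found extends to $X$, and Fact 1 computes the extension from the pair $u,v$. The extensions generate a group that is transitive on the points of $X_r$. Every automorphism of $X$ preserves this set of points, so by Fact 1 it belongs to that group. This proves (b).

For (c), let $\varphi:X\to Y$ be an isomorphism. By (1), Lemma 5(a), and induction, it restricts to an isomorphism $X_j\to Y_j$ for each $j$. By (a), both runs have the same number of rounds. Thus $u^*$ and $\varphi^{-1}(v^*)$ are points of the regular system $X_r$. Some automorphism of $X_r$ maps the first to the second, and it extends to $X$. Composing the extension with $\varphi$ gives an isomorphism $X\to Y$ that maps $u^*$ to $v^*$. ∎

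## 4 The case of connected systems

A failed code comparison yields a splitter as a word whose length may be linear in the number of points. Evaluating such a word on all points is the bottleneck in [5]. We avoid it by growing a cube. Either the cube becomes a difference cover, which makes the word short, or it outgrows the set of points, and the pigeonhole principle gives a splitter.

**Lemma 7.** *Let $X$ be a connected system with $m$ points, and let $u,v$ be given points with $\mathrm{code}(X,u)\ne\mathrm{code}(X,v)$. In $O(\|X\|+m\log^2 m)$ time we can compute a splitter of $X$ and a straight-line program for it with $O(\log^2 m)$ lines.*

*Proof.* Compute the breadth-first search tree rooted at $u$. We maintain a sequence $h_1,\dots,h_k$ whose cube $C$ is proper, starting with $k=0$ and $C=\{1\}$. Let $D=uC^{-1}C$, with elements $t_p$ as in Fact 4.

Suppose that $2^k\le m$ and $D\ne V$. Since $u\in D$, some tree arc $p\to px_i$ leaves $D$, and we find one in $O(m)$ time. Set $h_{k+1}=t_px_i$. Then $uh_{k+1}\notin D$, so $h_{k+1}\notin C^{-1}C$. Equivalently, $C\cap Ch_{k+1}=\emptyset$, so the extended cube is proper.

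Such a step takes $O((k+1)m)$ time and adds $O(k+1)$ lines to the program. After at most $\log_2 m+1$ steps we reach one of two cases.

*Case 1: $2^k>m$.* We compute $uc$ for all $2^k\le2m$ elements $c\in C$, in $O(km)$ time. Two different exponent vectors give the same point. The cube is proper, so they define different elements $c,c'$. Then $cc'^{-1}$ fixes $u$ and is not the identity.

*Case 2: $C$ is a difference cover at $u$.* We compute $\psi(p)=vt_p$ for all $p\in V$, in $O(km)$ time. Note that $\psi(u)=v$. Suppose that $\psi(px_i)=\psi(p)x_i$ for all $p$ and $i$. Then the image of $\psi$ is closed under the generators, so $\psi$ is a bijection and hence an automorphism. This contradicts Fact 1.

Therefore, in $O(\|X\|)$ time we find $p$ and $i$ with $\psi(px_i)\ne\psi(p)x_i$. The element $t_p\,x_i\,t_{px_i}^{-1}$ fixes $u$ and moves $v$.

In both cases the splitter is a product of $O(\log m)$ permutations that have already been computed. ∎

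**Proposition 8.** *Simultaneous Conjugacy for connected systems can be solved deterministically in $O(dn\log n+n\log^2 n)$ time. Generators of the automorphism group can be computed within the same bound.*

*Proof.* Run Algorithm 1 on $X$ with the splitters of Lemma 7. Then run it on $Y$, obtaining the splitter of round $j$ by evaluating in $Y_j$ the program found for $X_j$.

We answer "NONE" if the runs diverge. This means that a program does not evaluate to a splitter of $Y_j$, that $X_j$ and $Y_j$ have different numbers of points, or that the numbers of rounds differ. Until then, $X_j$ and $Y_j$ have the same size and the same number of points. They therefore have the same number of generators, and the programs can be evaluated. If $X$ and $Y$ are isomorphic, then so are $X_j$ and $Y_j$ for all $j$, and the runs do not diverge.

Finally, we compare the codes of $X$ and $Y$ at the returned points. If they are equal, Fact 1 gives an isomorphism. Otherwise there is none, by Lemma 6(c).

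By Lemma 6(a), computing and evaluating the programs takes

$$\sum_{j<r}O\bigl(dn+2^{-j}n\log^2 n\bigr)=O(dn\log n+n\log^2 n)$$

time. Lemma 6(b) accounts for the remaining work and for the automorphism group. ∎

## 5 Arbitrary systems

Two systems are isomorphic if and only if their components can be matched into isomorphic pairs. Applying Proposition 8 to all pairs of components is too slow. We would like to run Algorithm 1 once per component and sort the resulting codes. However, the word found in Lemma 7 depends on $u$ and $v$, so isomorphic components may choose different words.

We make them agree by drawing the words from a common random bit string $\rho$, the *seed*. In this section, $X$ is a connected non-regular system with $m\le n$ points and generators $x_1,\dots,x_e$, and $n\ge4$.

A *random subproduct* of $g_1,\dots,g_k$ is $g_1^{b_1}\cdots g_k^{b_k}$ for independent uniform bits $b_i$. We build a sequence $h_1,h_2,\dots$ by choosing $h_{k+1}$ in one of two ways, each with probability $1/2$:

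- as a random subproduct of $x_1,\dots,x_e$;
- as $Z^{-1}Z'$, where $Z$ and $Z'$ are independent random subproducts of $h_1,\dots,h_k$.

The analyses in [9, 10] run processes of this kind for a number of steps that grows with $\log|\Gamma_X|$. We need a weaker conclusion after only $O(\log n)$ steps, which is proved in Appendix B.

**Proposition 9.** *There is an integer $K=O(\log n)$, depending only on $n$, for which the following holds with probability at least $1-n^{-3}$ over the choice of $h_1,\dots,h_K$. Two independent random subproducts of $h_1,\dots,h_K$ are equal in $\Gamma_X$ with probability at most $\frac{4}{7m}$.*

Let $L=\lceil7\ln n\rceil$. After $h_1,\dots,h_K$, we draw words $W_1,\dots,W_{Lm}$. Each has the form $ZZ'^{-1}$ for fresh random subproducts $Z,Z'$ of $h_1,\dots,h_K$. All these choices are read from $\rho$, so as formal words the $W_i$ depend only on $\rho$, $n$, $m$, and $e$.

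**Definition 10.** An index $i$ *qualifies* if the value of $W_i$ is a splitter of $X$ with at least $i/L$ fixed points. The *leading word* of $X$ is $W_i$ for the smallest qualifying $i$, if there is one.

By (1), isomorphic systems have the same leading word for any given seed. The threshold grows with $i$ so that later words can be tested on fewer points.

**Lemma 11.** *There is a procedure that, given $X$ and $\rho$ and using additional private random bits, returns a splitter of $X$ or gives up. For a uniformly random seed, its expected running time is $O(\|X\|\log n+m\log^4 n)$. With probability at least $1-3n^{-3}$, the leading word exists and the procedure returns its value.*

*Proof.* We compute the permutations $h_1,\dots,h_K$ and their inverses in $O(K(\|X\|+Km))$ time. Afterwards, any $W_i$ can be applied to one point in $O(\log n)$ time.

For $i=1,\dots,Lm$, we apply $W_i$ to $s_i=\lceil L^2m/i\rceil$ independent uniform points, chosen with the private bits. If one of them is fixed, we evaluate $W_i$ on all points, and we return it if $i$ qualifies. If nothing is returned, we give up.

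Fix $h_1,\dots,h_K$ satisfying the conclusion of Proposition 9. The $W_i$ are then independent copies of a random element $W=ZZ'^{-1}$ with $\Pr[W=1]\le\frac4{7m}$.

*Success probability.* For every point $p$, the Cauchy–Schwarz inequality gives

$$\Pr[pW=p]=\Pr[pZ=pZ']=\sum_{q\in V}\Pr[pZ=q]^2\ge\frac1m.$$

Hence $\mathbb E|\mathrm{Fix}(W)|\ge1$. Let $\xi=|\mathrm{Fix}(W)|$ if $W\ne1$, and let $\xi=0$ otherwise. The identity contributes at most $4/7$ to $\mathbb E|\mathrm{Fix}(W)|$, so $\mathbb E\xi\ge3/7$.

Index $i$ qualifies with probability $p_i=\Pr[L\xi\ge i]$. Put

$$P_i=p_1+\dots+p_i=\mathbb E\min(i,L\xi).$$

Then $P_{Lm}=L\,\mathbb E\xi\ge3L/7$. So the probability that no index qualifies is at most $\exp(-3L/7)\le n^{-3}$.

If $i$ qualifies, the sample misses the fixed points of $W_i$ with probability at most $(1-\frac{i}{Lm})^{s_i}\le\exp(-L)\le n^{-3}$. We apply this to the smallest qualifying index. Adding the failure probability of Proposition 9 gives the total $3n^{-3}$.

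*Running time.* We have $\sum_i s_i=O(m\log^3 n)$, so sampling takes $O(m\log^4 n)$ time. A full evaluation takes $O(m\log n)$ time, and at most one is made for a qualifying index. It remains to count the other full evaluations.

Each index $j$, if reached, stops the procedure with probability at least $p_j/2$. Thus index $i$ is reached with probability at most $\exp(-P_{i-1}/2)$, and this event is independent of $W_i$ and its sample.

Given $W_i$, the sample contains a fixed point with probability at most $s_i|\mathrm{Fix}(W_i)|/m$. If $i$ does not qualify, then $W_i$ is the identity or has fewer than $i/L$ fixed points. Hence the probability that index $i$ is fully evaluated without qualifying is at most

$$\exp(-P_{i-1}/2)\cdot\frac{s_i}{m}\left(\frac47+\mathbb E\min(\xi,i/L)\right)=\exp(-P_{i-1}/2)\cdot\frac{s_i}{m}\left(\frac47+\frac{P_i}{L}\right).$$

Since $P_i\le P_{i-1}+1$, this is $O(s_i/m)$. The expected number of full evaluations is therefore $O(\log^3 n)$.

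If the conclusion of Proposition 9 fails, there are still at most $Lm$ full evaluations. This happens with probability at most $n^{-3}$, so it does not affect the bound. ∎

## 6 Main Result

**Theorem 12.** *Simultaneous Conjugacy can be solved*

1. *deterministically in $O(dn\log n+n\log^2 n)$ time for transitive tuples;*
2. *by a Las Vegas algorithm in $O(dn\log^2 n+n\log^4 n)$ expected time for arbitrary tuples;*
3. *deterministically in $O(dn^{4/3}\log n)$ time for arbitrary tuples.*

*Proof.* Part 1 is Proposition 8. For the other parts, we assume $n\ge4$ and split $X$ and $Y$ into components in $O(dn)$ time.

*Part 2.* We repeat the following attempt, with fresh randomness, until it gives an answer.

Take independent seeds $\rho_0,\rho_1,\dots$, whose bits are generated on first use and then stored. Run Algorithm 1 on every component of $X$ and $Y$, obtaining the splitter of round $j$ from Lemma 11 with seed $\rho_j$. If any call gives up, abandon the attempt. Otherwise, compute the code of each component at its returned point, and sort the codes.

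If $X$ and $Y$ have the same multiset of codes, Fact 1 gives isomorphisms between matched components, and we output their union. Otherwise, take a component $R$ whose code has different multiplicities in $X$ and $Y$. Using Proposition 8, test $R$ against every component with the same number of points. If $X$ and $Y$ have different numbers of components isomorphic to $R$, output "NONE". If not, abandon the attempt.

Every answer given in this way is correct. We now bound the probability that an attempt is abandoned.

The system that a component has reached before round $j$ is independent of $\rho_j$, so Lemma 11 applies to every call. A component with $m$ points makes at most $\log_2 m$ calls, so there are at most $2n$ calls in total. With probability at least $1-6n^{-2}\ge1/2$, all of them return the values of leading words.

In that event, by induction on the rounds, isomorphic components use the same word in every round. By Lemma 6(c) and Fact 1, two components then receive equal codes exactly when they are isomorphic. Hence the attempt gives an answer.

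By Lemmas 6 and 11, a component with $m$ points takes expected time

$$O(dm\log m)+\sum_{j<\log_2 m}O\bigl(dm\log n+2^{-j}m\log^4 n\bigr)=O(dm\log^2 n+m\log^4 n).$$

Sorting takes $O(dn)$ time, and the tests against $R$ take $O(dn\log n+n\log^2 n)$ time in total. The $a$-th attempt is made with probability at most $2^{1-a}$, and its cost is independent of the earlier attempts. The claimed bound follows.

*Part 3.* It suffices to partition the components of $X$ and $Y$ into isomorphism classes. We can then compare multiplicities and apply Proposition 8 to matched pairs.

Call a component *small* if it has at most $n^{2/3}\log n$ points. We group the small components by their number of points and apply Corollary 3 to each group. This takes $O(dn\cdot n^{1/3}\log n)$ time.

There are $O(n^{1/3}/\log n)$ other components. We apply Proposition 8 to every pair of them with the same number of points. A component with $m$ points takes part in $O(n^{1/3}/\log n)$ tests, each of cost $O(dm\log^2 n)$. The total is again $O(dn^{4/3}\log n)$. ∎

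A map with $n$ edges, on an orientable or non-orientable surface, is represented by three involutions on its $4n$ flags. They form a connected system, and the isomorphisms of maps are exactly the isomorphisms of these systems. Orientation-preserving isomorphisms of oriented maps are described in the same way by two permutations of the $2n$ darts; see [16]. Proposition 8 therefore refutes the conjecture on maps.

**Corollary 13.** *For maps with $n$ edges on arbitrary closed surfaces, isomorphism can be tested and generators of the automorphism group can be computed in deterministic $O(n\log^2 n)$ time. The hidden constant does not depend on the surface.*

## A Examples

**Example A.1.** Let $X$ consist of the single permutation $x:v\mapsto v+1$ of $\mathbb Z_9$. The cube of $x,x^3$ is $\{x^0,x^1,x^3,x^4\}$. It is proper, and it is a difference cover at every point, because $\{0,1,3,4\}$ is a difference cover modulo $9$.

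**Example A.2.** Let $V=\mathbb Z_6$, let $x_1:v\mapsto v+1$, and let $x_2=(0\;3)$. The generator $x_2$ is a splitter. We apply Lemma 5 to $A=\mathrm{Fix}(x_2)=\{1,2,4,5\}$.

In the first pass, $x_1$ maps $1$ and $4$ into $A_1$, while it maps $2$ and $5$ outside all blocks. The pass is interrupted, and $A$ becomes $\{2,5\}$.

The second pass ends with the blocks $A_1=\{2,5\}$, $A_2=\{3,0\}$, and $A_3=\{4,1\}$. Of the six recorded permutations, $\sigma_{2,2}$ and $\sigma_{3,1}$ exchange $2$ and $5$, and the others are the identity. The resulting system is regular. Its non-trivial automorphism extends to the automorphism $v\mapsto v+3$ of $X$.

## B Proof of Proposition 9

As in Dixon's analysis [10], we follow the Euclidean norm of a distribution on $\Gamma=\Gamma_X$. Since $X$ is not regular, it has a splitter by Lemma 7. Some point thus has a non-trivial stabilizer, and so $|\Gamma|\ge2m$.

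Let $\mu_k$ be the distribution of a random subproduct of $h_1,\dots,h_k$, viewed as a vector in $\mathbb R^\Gamma$. Two independent samples from $\mu_k$ are equal with probability $\|\mu_k\|^2$, and $\|\mu_0\|^2=1$.

Fix $h_1,\dots,h_k$ and write $\mu=\mu_k$. For $h\in\Gamma$, let $\mu h$ be the distribution of $Zh$ with $Z$ drawn from $\mu$, and define

$$\delta(h)=\frac{\|\mu-\mu h\|}{\|\mu\|}.$$

Right translations preserve the norm. Hence $\delta(h^{-1})=\delta(h)$ and $\delta(gh)\le\delta(g)+\delta(h)$. Since $\mu_{k+1}=\frac12(\mu+\mu h_{k+1})$, the parallelogram law gives

$$\|\mu_{k+1}\|^2=\|\mu\|^2\bigl(1-\tfrac14\delta(h_{k+1})^2\bigr).\tag{4}$$

Let $f$ be the distribution of $Z^{-1}Z'$ for independent $Z,Z'$ drawn from $\mu$. Then

$$f(h)=\Pr[Z'=Zh]=\langle\mu,\mu h\rangle=\|\mu\|^2\bigl(1-\tfrac12\delta(h)^2\bigr).\tag{5}$$

Put $B=\{h\in\Gamma:\delta(h)\le\frac14\}$ and $H=\{h\in\Gamma:\delta(h)\le\frac12\}$.

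**Claim B.1.** *If $f(B)>0.9$, then $H$ is a subgroup of $\Gamma$.*

*Proof.* By (5), $|B|\,\|\mu\|^2\ge f(B)>0.9$. Suppose that a product $g$ of two elements of $H$ lies outside $H$. Then $\frac12<\delta(g)\le1$, so every $h\in gB$ satisfies $\frac14<\delta(h)\le\frac54$. Thus $gB$ is disjoint from $B$, and (5) gives

$$f(gB)\ge|B|\,\|\mu\|^2\bigl(1-\tfrac{25}{32}\bigr)>0.19.$$

This is impossible, since $f(B)+f(gB)\le1$. So the finite set $H$, which contains $1$, is closed under products. ∎

**Claim B.2.** *If $\|\mu\|^2>\frac4{7m}$, then $\delta(h_{k+1})>\frac14$ with probability at least $\frac1{20}$.*

*Proof.* With probability $\frac12$, the element $h_{k+1}$ is drawn from $f$. This proves the claim when $f(B)\le0.9$.

Otherwise, $H$ is a subgroup by Claim B.1. If $H=\Gamma$, then (5) gives

$$1=\sum_{h\in\Gamma}f(h)\ge2m\cdot\tfrac78\|\mu\|^2>1,$$

a contradiction. So $H$ is a proper subgroup, and we use the random subproduct argument of [2].

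Let $x_i$ be the last generator outside $H$. In a random subproduct of the generators, fix all bits except $b_i$. The subproduct has the form $a\,x_i^{b_i}\,c$ with $c\in H$. The elements $a$ and $ax_i$ cannot both lie in $H$, so the subproduct lies outside $H$ with probability at least $\frac12$. Hence $\delta(h_{k+1})>\frac12$ with probability at least $\frac14$. ∎

Call step $k+1$ *successful* if $\|\mu_k\|^2\le\frac4{7m}$ or $\delta(h_{k+1})>\frac14$. By Claim B.2, each step is successful with probability at least $\frac1{20}$, whatever happened before. The number of successes in $K$ steps therefore stochastically dominates a binomial variable with parameters $K$ and $\frac1{20}$. By the Chernoff bound [15], it is at least $K/40$ except with probability at most $\exp(-K/160)$.

Take $K=\lceil2560\ln(2n)\rceil$. With probability at least $1-n^{-3}$, there are at least $64\ln(2n)$ successful steps. By (4), the squared norm never increases. While it exceeds $\frac4{7m}$, each successful step multiplies it by at most $\frac{63}{64}$. If it still exceeded $\frac4{7m}$ after $K$ steps, we would have

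$$\|\mu_K\|^2\le\left(\tfrac{63}{64}\right)^{64\ln(2n)}\le\frac1{2n}<\frac4{7m},$$

a contradiction. Hence $\|\mu_K\|^2\le\frac4{7m}$. ∎
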